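\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A Jaffard--Ohm theorem for B\'ezout monoids]{A Jaffard--Ohm theorem for B\'ezout monoids\\ of size at most $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every B\'ezout monoid with at most $\aleph_1$ elements is the monoid of principal ideals of a commutative B\'ezout ring. Up to that cardinality, this solves the representation problem of \'Anh, M\'arki and V\'amos and extends the Krull--Kaplansky--Jaffard--Ohm theorem to rings with zero divisors. It follows that Bosbach's axioms completely axiomatize the first-order theory of divisibility in B\'ezout rings.

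For a countable monoid, the ring can be taken to be a quotient of a B\'ezout domain. An \'etal\'e space with finite stalks shows that this stronger statement already fails at $\aleph_1$.
\end{abstract}
\maketitle

\section{Introduction}

Divisibility in a commutative ring $R$ is recorded by the monoid $\I(R)$ of its principal ideals. When $R$ is a \emph{B\'ezout ring}, meaning that its finitely generated ideals are principal, $\I(R)$ is also a distributive lattice, and it satisfies a short list of axioms that go back to Bosbach \cite{Bos}. The monoids satisfying these axioms are called \emph{B\'ezout monoids} (see \ref{ss:def}).

The classical examples come from domains. If $R$ is a B\'ezout domain, then $\I(R)$ is the positive cone of a lattice-ordered abelian group with an absorbing element added. The Krull--Kaplansky--Jaffard--Ohm theorem says that every such cone occurs \cite{FS}. The corresponding question for rings with zero divisors reads: \emph{is every B\'ezout monoid isomorphic to $\I(R)$ for a B\'ezout ring $R$?} It is left open by \'Anh, M\'arki and V\'amos \cite{AMV}. \'Anh, Kearnes and Szendrei \cite{AKS} call it a major open problem, and point out that it is equivalent to the same question for the finitely generated ideals of arithmetical rings. The earlier positive answers restrict the structure of the monoid. They cover chains \cite{Sho}, semihereditary monoids \cite{AS1} and Vasconcelos monoids \cite{AKS}, while monoids with a single minimal $m$-prime filter are the subject of \cite{AS2}. We use none of these results.

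Our main theorem makes no structural assumption: \emph{every B\'ezout monoid with at most $\aleph_1$ elements is isomorphic to $\I(R)$ for a B\'ezout ring $R$}. As far as we know, even the countable case is new. The theorem settles the axiomatic form of the problem in full, since it implies that \emph{every first-order law of divisibility in B\'ezout rings follows from Bosbach's axioms}. We do not decide the isomorphism form for monoids with more than $\aleph_1$ elements. We also determine how far the problem can be reduced to domains: \emph{quotients of B\'ezout domains represent all countable B\'ezout monoids, but not all those of size $\aleph_1$}.

The difficulty caused by zero divisors is that a quotient $y/x$ is determined only where $x$ does not vanish. It is a partial function, and there may be no idempotents with which to extend it. Our way of handling this has a parallel in the non-commutative Priestley duality of Bauer, Cvetko-Vah, Gehrke, van Gool and Kudryavtseva \cite{BCGGK}. They attach a congruence to each point of a Priestley space, treat the elements of an algebra as partial sections with values in the quotients, and combine finitely many sections by \emph{override}, an operation which needs no complements. Here, germs over the Priestley space of a B\'ezout monoid yield a Gauss lemma (Lemma~\ref{l:gauss}), and an override formula turns partial quotients into units (Lemma~\ref{l:override}). The example of size $\aleph_1$ is a monoid of sections of an \'etal\'e space.

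Several ingredients are borrowed. Inverting the polynomials of trivial content is the method of the Jaffard--Ohm theorem. Lemma~\ref{l:resolve} is a form of the principalization of monomial ideals \cite{DP,Gow}, and Lemma~\ref{l:flat} is a form of the equidimensional subdivision of \cite{AK}. Reaching $\aleph_1$ through an extension theorem for countable structures is a familiar pattern, see for instance \cite{Dob}. The new step is the extension theorem itself (Theorem~\ref{t:ext}). It passes through graded algebras, but along maps that do not preserve monomials.

Sections~\ref{s:monoids} and~\ref{s:rings} treat B\'ezout monoids and rings valued in them, and end with the statement of the main theorem (Theorem~\ref{t:main}). In Section~\ref{s:domain} we represent a countable monoid by a quotient of a domain. Section~\ref{s:toric} develops a relative version of that construction, and Section~\ref{s:proof} uses it to prove the main theorem. The example is in Section~\ref{s:example}, and Section~\ref{s:conc} contains some final comments.

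\section{B\'ezout monoids and their germs}\label{s:monoids}

All rings are commutative and unital. We write monoids additively, so in $\I(R)$ the unit ideal is $0$ and the zero ideal is $\infty$.

\subsection{B\'ezout monoids}\label{ss:def}
A \emph{B\'ezout monoid} is a commutative monoid $(S,+,0)$ with an absorbing element $\infty$ such that:
\begin{itemize}
\item[(B1)] the relation $a\le b\iff\exists c\,(a+c=b)$ is a partial order, which makes $S$ a distributive lattice;
\item[(B2)] addition distributes over $\wedge$ and $\vee$;
\item[(B3)] if $(a\wedge b)+a'=a$, then there is $b'$ with $(a\wedge b)+b'=b$ and $a'\wedge b'=0$.
\end{itemize}
If $R$ is a B\'ezout ring, then $\I(R)$ is a B\'ezout monoid \cite{AMV,AKS}. The axioms are first-order, so an elementary submonoid of a B\'ezout monoid is a B\'ezout monoid with the same lattice operations. We write $a\perp b$ for $a\wedge b=0$. Until Section~\ref{s:example}, $S$ denotes a B\'ezout monoid.

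\subsection{Germs over the Priestley space}
The points of the Priestley space of $S$ are the bounded lattice homomorphisms $h:S\to\{0,1\}$. For such a point, put
\[
a\preceq_h b\iff h(a+t)\le h(b+t)\text{ for all }t\in S,
\]
and let $\sim_h$ be the associated equivalence relation. We call $S_h:=S/{\sim_h}$ the \emph{stalk} at $h$, and the class of $a$ its \emph{germ}. Congruences of this kind go back to Merlier \cite{Mer}; for MV-algebras, compare \cite{GGM}.

\begin{proposition}\label{p:stalk}
\leavevmode
\begin{enumerate}
\item The relation $\sim_h$ is a congruence for $+$, $\wedge$ and $\vee$, and $S_h$ is a chain.
\item In $S_h$, if $a+b=a+c\ne\infty$, then $b=c$.
\item If $a\preceq_h b$ for all $h$, then $a\le b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (B2), $\sim_h$ is a congruence and the order of $S_h$ is given by $\preceq_h$. Suppose that $h(a+t)=h(b+t')=1$ and $h(b+t)=h(a+t')=0$. Let $c=(a\wedge b)+(t\vee t')$. Distributing over the join gives $h(c)=0$, and distributing over the meet gives $h(c)=1$. This contradiction shows that $\preceq_h$ is total.

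(ii) If $x\preceq_h y$, then $y\sim_h x\vee y=x+u$ for some $u$. So we may assume that $c\sim_h b+u$. Put $w=a+b$. Then $w+u\sim_h w$, and $h(w)=0$ because $w\not\sim_h\infty$. Let $h(t)=0$. If $t\preceq_h w$, then $h(t+u)\le h(w+u)=0$. Otherwise $t\sim_h w+t'$ for some $t'$, so $t+u\sim_h t$, and again $h(t+u)=0$. Hence $u\sim_h0$ and $c\sim_h b$.

(iii) Take $t=0$ and apply the prime ideal theorem.
\end{proof}

\subsection{Cutting off}
The element $e$ in the next lemma is our substitute for a complement.

\begin{lemma}\label{l:cut}
\leavevmode
\begin{enumerate}
\item If $a\perp c$ and $b\perp c$, then $a+b\perp c$.
\item If $d+n=d$, then there is $e\perp n$ with $d+e=\infty$.
\item If $s=a_1\wedge\dots\wedge a_k$, where $k\ge1$, then there are $s_1,\dots,s_k$ with $a_i=s+s_i$ and $s_1\wedge\dots\wedge s_k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In each stalk, either $c=0$ or $a=b=0$.

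(ii) Apply (B3) with $a=d$, $b=\infty$ and $a'=n$.

(iii) Write $a_i=s+t_i$ and put $n=\bigwedge_i t_i$. Then $s+n=s$. Take $e\perp n$ with $s+e=\infty$, and put $s_i=t_i\wedge e$.
\end{proof}

\section{Valued rings}\label{s:rings}

\subsection{Valuations}
A \emph{valued ring} is a ring $A$ with a map $v:A\to S$ such that
\[
v(0)=\infty,\qquad v(1)=0,\qquad v(xy)=v(x)+v(y),\qquad v(x+y)\ge v(x)\wedge v(y).
\]
A \emph{morphism} is a ring homomorphism that preserves $v$. Units have value $0$; in particular $v(-x)=v(x)$. We call two elements \emph{associates} if one is a unit multiple of the other.

Let $A^\sharp$ be obtained from $A$ by inverting the elements of value $0$ and then factoring out the ideal of elements of value $\infty$. The rule $v(x/t)=v(x)$ makes $A^\sharp$ a valued ring. Each element of $A^\sharp$ is an associate of the image of an element of $A$, and each morphism $A\to B^\sharp$ factors through a morphism $A^\sharp\to B^\sharp$.

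\subsection{Graded rings}

\begin{lemma}\label{l:gauss}
Let $A=\bigoplus_{\gamma\in\Gamma}A_\gamma$ be a ring graded by a torsion-free abelian group. Suppose that $v$ is defined on homogeneous elements, that it satisfies the first three axioms there, and that it satisfies the fourth on each $A_\gamma$. Then $v(\sum_\gamma x_\gamma):=\bigwedge_\gamma v(x_\gamma)$ makes $A$ a valued ring.
\end{lemma}

\begin{proof}
Only the inequality $v(xy)\le v(x)+v(y)$ is not immediate, and by Proposition~\ref{p:stalk} we may check it in a stalk. Let $\mu$ and $\nu$ be the germs of $v(x)$ and $v(y)$. We may assume that $\mu+\nu\ne\infty$. Fix a total group order on $\Gamma$. Let $\gamma_0$ be the least degree with $v(x_{\gamma_0})=\mu$ in the stalk, and let $\delta_0$ be the least degree with $v(y_{\delta_0})=\nu$. Any other product $x_\gamma y_\delta$ of degree $\gamma_0+\delta_0$ has $\gamma<\gamma_0$ or $\delta<\delta_0$. By Proposition~\ref{p:stalk}(ii), its value is strictly greater than $\mu+\nu$. The component of $xy$ in degree $\gamma_0+\delta_0$ therefore has value $\mu+\nu$.
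\end{proof}

In particular, if $A$ is a valued ring and $s\in S$, then $A[T]$ is valued by $v(\sum x_iT^i)=\bigwedge_i(v(x_i)+is)$. We say that $T$ is a \emph{free variable of value $s$}. If $s=0$, the same formula applies to $A[T^{\pm1}]$. Clearing denominators shows that the natural map $A^\sharp[T]\to A[T]^\sharp$ is a morphism, and for $s=0$ so is $A^\sharp[T^{\pm1}]\to A[T]^\sharp$.

\subsection{Override}

\begin{lemma}\label{l:override}
Let $d,x,x'$ be elements of a valued ring $A$ with $v(dx)=v(dx')$ and $v(x)\perp v(x')$.
\begin{enumerate}
\item There is $e\in S$ with $v(d)+e=\infty$, $e\perp v(x)$ and $e\perp v(x')$.
\item If $T\in A$ has value $e$ and $v(x+T)=v(x'+T)=0$, then $dx$ and $dx'$ are associates in $A^\sharp$.
\item If $T$ is a free variable of value $e$, then $dx$ and $dx'$ are associates in $A[T]^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (B2), $v(d)=v(dx)\wedge v(dx')$, so $v(d)=v(dx)=v(dx')$. Apply Lemma~\ref{l:cut}(ii) with $n=v(x)+v(x')$.

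(ii) In $A^\sharp$ we have $dT=0$, so $dx\,(x'+T)=dx'\,(x+T)$. Both factors in parentheses are units.

(iii) Apply (ii) to $A[T]$.
\end{proof}

\begin{remark}
The quotient $x'/x$ behaves like a unit only at the points where $v(x)$ and $v(x')$ have germ $0$. At every other point, $e$ has germ $0$ and $v(d)$ has germ $\infty$, so any unit will do. The unit $(x'+T)/(x+T)$ combines the two choices. It plays the part of the override of one local section by another in \cite{BCGGK}.
\end{remark}

\subsection{Models}
A \emph{model} of $S$ is a valued B\'ezout ring in which $v$ is surjective and elements of equal value are associates. A ring $R$ is \emph{Hermite} if any $x,y\in R$ can be written as $x=du$ and $y=du'$ with $uR+u'R=R$. If $R$ is valued, the last equation implies $v(u)\perp v(u')$.

\begin{lemma}\label{l:model}
If $R$ is a model of $S$, then $\I(R)\cong S$ and $R$ is Hermite.
\end{lemma}

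\begin{proof}
We have $xR=yR$ if and only if $v(x)=v(y)$, so $xR\mapsto v(x)$ is an isomorphism. Given $x$ and $y$, use (B3) and surjectivity to find $d,u,u'$ with $v(x)=v(du)$, $v(y)=v(du')$ and $v(u)\perp v(u')$. After multiplying $u$ and $u'$ by units, $x=du$ and $y=du'$. A generator of $uR+u'R$ has value $0$, so it is an associate of $1$.
\end{proof}

\subsection{Statement of the main theorem}

\begin{theorem}\label{t:main}
Every B\'ezout monoid with at most $\aleph_1$ elements is isomorphic to $\I(R)$ for a B\'ezout ring $R$. The ring can be chosen to be an algebra over any given countable field.
\end{theorem}

\begin{corollary}\label{c:fo}
A first-order sentence in the language of monoids holds in $\I(R)$ for all B\'ezout rings $R$ if and only if it holds in all B\'ezout monoids. Moreover, every B\'ezout monoid has an ultrapower of the form $\I(R)$ with $R$ a B\'ezout ring.
\end{corollary}

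\begin{proof}
Every B\'ezout monoid $S$ has a countable elementary submonoid, so it is elementarily equivalent to some $\I(R_0)$ with $R_0$ B\'ezout. This proves the first claim. By the Keisler--Shelah theorem \cite{CK}, $S$ and $\I(R_0)$ have isomorphic ultrapowers. An ultrapower of $\I(R_0)$ is the monoid of principal ideals of the corresponding ultrapower of $R_0$, which is a B\'ezout ring.
\end{proof}

The second theorem describes the range of the approach through domains.

\begin{theorem}\label{t:domain}
\leavevmode
\begin{enumerate}
\item Every countable B\'ezout monoid is isomorphic to $\I(D/\mathfrak j)$ for a B\'ezout domain $D$ and an ideal $\mathfrak j$ of $D$.
\item There is a B\'ezout monoid with $\aleph_1$ elements that is not of this form.
\end{enumerate}
\end{theorem}

\section{From a countable B\'ezout monoid to a domain}\label{s:domain}

\subsection{Charts and blow-ups}
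A \emph{chart} is a finite simple graph $V$. We identify its vertices with the basis of $\N^V\subseteq\Z^V$. A \emph{weighting} of $V$ is a monoid homomorphism $\phi:\N^V\to S$ such that $\phi(a)\perp\phi(b)$ whenever $a$ and $b$ are distinct and non-adjacent.

The \emph{blow-up} $V'$ of $V$ at an edge $ab$ is obtained by deleting that edge and adding a vertex $c$. The new vertex is adjacent to $a$, to $b$, and to their common neighbours. The \emph{transform} is the injective homomorphism
\[
\iota:\Z^V\to\Z^{V'},\qquad \iota(m)=m+(m_a+m_b)\,c .
\]
We also write $\iota$ for the composite along a sequence of blow-ups. A map on $\N^{V'}$ \emph{extends} a map on $\N^V$ if it does so along $\iota$.

\begin{lemma}\label{l:extend}
Let $V'$ be a blow-up of $V$.
\begin{enumerate}
\item Every weighting of $V$ extends to a weighting of $V'$.
\item Let $R$ be a valued Hermite ring, and let $\rho:\N^V\to(R,\cdot)$ be a homomorphism such that $v\rho$ is a weighting. Then $\rho$ extends to a homomorphism on $\N^{V'}$ with the same property.
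\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (B3), write $\phi(a)=d+a'$ and $\phi(b)=d+b'$ with $a'\perp b'$. Give $a,b,c$ the weights $a',b',d$, and keep the other weights. The required relations hold because $a'\le\phi(a)$, $b'\le\phi(b)$ and $d\le\phi(a)\wedge\phi(b)$.

(ii) Argue in the same way, starting from $\rho(a)=du$ and $\rho(b)=du'$ with $uR+u'R=R$.
\end{proof}

A vector $\ell\in\Q^V$ is \emph{resolved} if no edge joins a vertex with positive coefficient to a vertex with negative coefficient. Write $\ell^+$ and $\ell^-$ for the positive and negative parts of $\ell$. By Lemma~\ref{l:cut}(i),
\begin{equation}\label{eq:perp}
\phi(\ell^+)\perp\phi(\ell^-)\quad\text{for every weighting $\phi$ and every resolved }\ell\in\Z^V.
\end{equation}

\begin{lemma}\label{l:resolve}
\leavevmode
\begin{enumerate}
\item If $\ell$ is resolved, then so is $\iota(\ell)$, and $\iota(\ell^\pm)=\iota(\ell)^\pm$.
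\item Any finite subset of $\Q^V$ becomes resolved after finitely many blow-ups.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider one blow-up, at $ab$. The coefficients $\ell_a$ and $\ell_b$ do not have opposite signs, which gives the formula. If $\ell_a+\ell_b>0$, we may assume that $\ell_a>0$. Each neighbour of $c$ is $a$ or a former neighbour of $a$, so its coefficient is non-negative. The negative case is symmetric.

(ii) By (i), it suffices to treat one vector $\ell$, which we may take to be integral. Call an edge $ab$ \emph{bad} if $\ell_a>0>\ell_b$, and call $\ell_a-\ell_b$ its \emph{size}. Blow up a bad edge $ab$ of maximal size $w$, and put $\ell_c=\ell_a+\ell_b$. Suppose that a new edge $ct$ is bad, say with $\ell_c>0>\ell_t$. Then $at$ was a bad edge, and $\ell_c-\ell_t<\ell_a-\ell_t\le w$. The case $\ell_t>0>\ell_c$ is symmetric. So the number of bad edges of size $w$ drops, and no larger ones appear. The process therefore terminates.
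\end{proof}

\subsection{The domain}

\begin{proof}[Proof of Theorem~\ref{t:domain}(i)]
The one-element monoid is $\I(K/K)$ for a field $K$, so assume that $0\ne\infty$. We build a sequence of weighted charts $V_n$, starting from the empty one. A step either adds a vertex of prescribed weight, adjacent to all others, or performs a blow-up. Let $M$ be the union of the monoids $\N^{V_n}$, and let $\phi:M\to S$ be the union of the weightings.

Since $S$ is countable, we can arrange that each $s\in S$ is given to infinitely many added vertices, and that every difference of two elements of $M$ is eventually resolved. By \eqref{eq:perp}, any $m,m'\in M$ can then be written as
\begin{equation}\label{eq:gcd}
m=d+n,\qquad m'=d+n',\qquad \phi(n)\perp\phi(n'),
\end{equation}
with $d,n,n'\in M$. By induction and (B2), any $m_1,\dots,m_k\in M$ can be written as $m_i=d+n_i$ with $\bigwedge_i\phi(n_i)=0$.

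The monoid $M$ lies in a torsion-free group. So $K[M]$ is a domain, and by Lemma~\ref{l:gauss} it is valued by $v(cX^m)=\phi(m)$ for $c\in K^\times$. Let $D$ be its localization at the elements of value $0$. By the previous paragraph, each non-zero element of $D$ is an associate of a monomial $X^d$. In the situation of \eqref{eq:gcd}, the element $X^n+X^{n'}$ is a unit if $n\ne n'$, and $X^n$ is a unit if $n=n'$. Thus $X^mD+X^{m'}D=X^dD$, and $D$ is a B\'ezout domain.

The ring $R=K[M]^\sharp$ is a quotient of $D$. Its valuation is surjective, and each of its elements is an associate of a monomial. Suppose that $\phi(m)=\phi(m')$, and use \eqref{eq:gcd}. Take $e$ from Lemma~\ref{l:override}(i) for $X^d,X^n,X^{n'}$, and choose $q\in M\setminus\{n,n'\}$ with $\phi(q)=e$. Lemma~\ref{l:override}(ii), with $T=X^q$, shows that $X^m$ and $X^{m'}$ are associates in $R$. Hence $R$ is a model of $S$, and Lemma~\ref{l:model} applies.
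\end{proof}

\section{From a Hermite ring to a toric extension}\label{s:toric}

To reach $\aleph_1$ we must enlarge a ring that has already been built. We now carry out finitely many steps of the preceding construction over an arbitrary valued Hermite ring $R$.

\subsection{Toric extensions}\label{ss:toric}
Consider the following data, in which $V$, $L$ and $U$ are finite sets:
\begin{itemize}
\item a homomorphism $\rho:\N^V\to(R,\cdot)$;
\item a submonoid $M\subseteq\Z^V\times\Z^L$ such that, for each $\gamma\in\Z^L$, the set $M_\gamma=M\cap(\Z^V\times\{\gamma\})$ is empty or of the form $b_\gamma+\N^V$, with $M_0=\N^V$;
\item homomorphisms $\theta:M\to\N^U$ and $\phi:\N^U\to S$ such that $\phi\theta=v\rho$ on $\N^V$.
\end{itemize}
The ring $A=R\otimes_{\Z[\N^V]}\Z[M]$ is graded by $\Z^L$, and it is a free $R$-module on the elements $X^{b_\gamma}$. Put $v(rX^{b_\gamma})=v(r)+\phi\theta(b_\gamma)$. Then $v(rX^\eta)=v(r)+\phi\theta(\eta)$ for all $\eta\in M$, so $v$ is multiplicative on homogeneous elements. By Lemma~\ref{l:gauss}, $A$ is a valued ring, and $R\to A$ is a morphism. We call $A$ a \emph{toric extension} of $R$.

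The ring $R$ is a toric extension of itself. If $A$ is a toric extension, then so is $A[T]$ for any free variable $T$: replace $M$ by $M\times\N$ and add one element to each of $L$ and $U$. Toric extensions of a countable ring are countable.

\subsection{Flattening}
To satisfy the condition on $M_\gamma$ we need a fact about polyhedra. Let $V$ be a chart, let $Z$ be a finite set, and let $L$ be a finite subset of $\Z^{V\sqcup Z}$ containing $Z$. We regard the elements of $L$ as linear forms on $\RR^V\times\RR^Z$.

Suppose that the $Z$-components of the elements of $J\subseteq L$ form a basis of $\Q^Z$. Then there is a unique linear map $\sigma_J:\RR^V\to\RR^Z$ such that all forms in $J$ vanish on its graph. For $\ell\in L$, the form
\[
\ell_J(x)=\ell(x,\sigma_Jx)
\]
belongs to $\Q^V$. We call the finitely many forms $\ell_J$ the \emph{eliminants} of $L$. Note that $\ell_J$ is the unique element of $\ell+\Q J$ with zero $Z$-component. So if we blow up $V$ and transform the $V$-components of the elements of $L$, the eliminants are replaced by their transforms.

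Call a point $(x,y)\in\RR_{\ge0}^V\times\RR_{\ge0}^Z$ \emph{admissible} if the support of $x$ is a clique, and \emph{elementary} if that support has at most one element. A \emph{chamber} is a cone defined by choosing one of the inequalities $\ell\ge0$ and $\ell\le0$ for each $\ell\in L$, with $z\ge0$ chosen for each $z\in Z$.

\begin{lemma}\label{l:flat}
Suppose that all eliminants of $L$ are resolved. Then an admissible point of a chamber $C$ is a finite sum of elementary points of $C$.
\end{lemma}

\begin{proof}
Let $(x,y)\in C$ be admissible. The polyhedron $\{y':(x,y')\in C\}$ lies in $\RR^Z_{\ge0}$, so it contains no line. By the Minkowski--Weyl theorem, $y$ is a convex combination of its vertices plus a vector $y_0$ with $(0,y_0)\in C$. The point $(0,y_0)$ is elementary. Each vertex has the form $\sigma_Jx$, and
\[
(x,\sigma_Jx)=\sum_{x_a>0}x_a\,(\e_a,\sigma_J\e_a),
\]
where the $\e_a$ are the unit vectors of $\RR^V$. It remains to show that the summands lie in $C$.

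Let $\ell\in L$, and suppose that $C$ requires $\ell\ge0$; the other case is symmetric. Since $\ell_J$ is resolved and the support of $x$ is a clique, the numbers $\ell_J(\e_a)$ with $x_a>0$ are all non-negative or all non-positive. Their combination $\ell_J(x)$ is non-negative. So in either case they are all non-negative.
\end{proof}

\subsection{Making monomials associate}
By a \emph{monomial} of $R[Z]$ we mean an element $rz^\alpha$ with $r\in R$ and $\alpha\in\N^Z$.

\begin{proposition}\label{p:mono}
Let $R$ be a valued Hermite ring and $Z$ a finite set of free variables with given values. Let $(p_1,p_1'),\dots,(p_k,p_k')$ be pairs of monomials of $R[Z]$ with $v(p_i)=v(p_i')$. Then there are a toric extension $B$ of $R$ and an $R$-algebra homomorphism $R[Z]\to B$, preserving the values of the variables, such that $p_i$ and $p_i'$ are associates in $B^\sharp$ for every $i$.
\end{proposition}

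\begin{proof}
We first prepare the coefficients. Let $V$ be a complete graph with one vertex for each of the $2k$ coefficients, and let $\rho:\N^V\to R$ send each vertex to its coefficient. Then $p_i$ and $p_i'$ are the images of elements $m_i,m_i'\in\N^{V\sqcup Z}$. Put
\[
L=Z\cup\{m_i-m_i':1\le i\le k\}.
\]
Blow up $V$ until all eliminants of $L$ are resolved, and extend $\rho$ by Lemma~\ref{l:extend}(ii). We keep the names $V$, $\rho$, $m_i$, $m_i'$ and $L$ for the transformed data.

Next we define $M$. To $\eta=(m,\gamma)\in\Z^V\times\Z^L$ attach the function
\[
\hat\eta=m+\sum_{\ell\in L}\gamma_\ell\max(\ell,0)
\]
on $\RR^V_{\ge0}\times\RR^Z_{\ge0}$. It depends additively on $\eta$, and it is linear on each chamber. Let $M$ consist of those $\eta$ for which $\hat\eta$ is non-negative at all elementary points. By Lemma~\ref{l:flat}, $\hat\eta$ is then non-negative at all admissible points.

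By homogeneity, membership in $M$ can be tested at the points $(0,y)$ and $(\e_a,y)$. For fixed $\gamma$, the first tests do not involve $m$, and each of the others is a lower bound on the single coordinate $m_a$. So $M_\gamma$ is empty or a translate of $\N^V$, and $M_0=\N^V$. Write $[\ell]$ for the basis vector of $\Z^L$ indexed by $\ell$. Identifying $z\in Z$ with $[z]$, we have $\N^{V\sqcup Z}\subseteq M$, and $\hat m=m$ for $m\in\N^{V\sqcup Z}$.

We now assign values. Make $V\sqcup Z$ a chart by joining each vertex of $Z$ to all other vertices. It is weighted by $v\rho$ and the given values of the variables. Blow it up to a chart $U$ in which all elements of $L$ are resolved. Let $\iota$ be the transform and let $\phi$ be a weighting of $U$ extending the given one. For each $u\in U$ there is a point $\xi_u\in\N^V\times\N^Z$ such that the coefficient of $u$ in $\iota(\ell)$ is $\ell(\xi_u)$, for all $\ell\in\Z^{V\sqcup Z}$.

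If $a,b\in V$ are distinct and non-adjacent, then $a-b$ is resolved, so $\iota(a)$ and $\iota(b)$ have disjoint supports by Lemma~\ref{l:resolve}(i). This shows that each $\xi_u$ is admissible. Hence
\[
\theta(\eta)=\sum_{u\in U}\hat\eta(\xi_u)\,u
\]
defines a homomorphism $\theta:M\to\N^U$, which agrees with $\iota$ on $\N^{V\sqcup Z}$. These data define a toric extension $B_0$ of $R$. The $R$-algebra homomorphism $z\mapsto X^{[z]}$ preserves the values of the variables, and it sends $p_i$ to $X^{m_i}$ and $p_i'$ to $X^{m_i'}$.

Finally, fix $i$. Put $\ell=m_i-m_i'$, $n=[\ell]$, $d=m_i-n$ and $n'=m_i'-d$. Then
\[
\hat n=\max(\ell,0),\qquad \hat d=\min(m_i,m_i'),\qquad \hat n'=\max(-\ell,0),
\]
so $n,d,n'\in M$. Moreover $\theta(n)=\iota(\ell)^+$ and $\theta(n')=\iota(\ell)^-$. Therefore $X^{m_i}=X^dX^n$ and $X^{m_i'}=X^dX^{n'}$, with $v(X^n)\perp v(X^{n'})$ by \eqref{eq:perp}. Adjoining one free variable to $B_0$ for each $i$, as in Lemma~\ref{l:override}(iii), gives the required $B$.
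\end{proof}

\section{Proof of the main theorem}\label{s:proof}

The monoid that defines a toric extension need not be contained in a larger one that suits our purposes. We therefore rebuild it from new variables, correct the result by units, and use further variables to restore the grading.

\begin{proposition}\label{p:absorb}
Let $A$ be a toric extension of a valued Hermite ring $R$, and let $x,y\in A$ have the same value. Then there are a toric extension $A'$ of $R$ and a morphism of $R$-algebras $A\to(A')^\sharp$ under which $x$ and $y$ become associates.
\end{proposition}

\begin{proof}
Let $A$ be given by $\rho,M,\theta,\phi$ as in \ref{ss:toric}, and put $s=v(x)=v(y)$. If $s=\infty$, take $A'=A$. Otherwise write
\[
x=\sum_i r_iX^{b_{\gamma_i}},\qquad y=\sum_j r_j'X^{b_{\gamma_j'}},
\]
with distinct degrees in each sum. By Lemma~\ref{l:cut}(iii), the terms of $x$ have values $s+s_i$ with $\bigwedge_i s_i=0$, and the terms of $y$ have values $s+s_j'$ with $\bigwedge_j s_j'=0$.

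Take free variables $z_u$ of value $\phi(u)$ for $u\in U$, and free variables $w,w_i,w_j'$ of values $s,s_i,s_j'$. In each of the pair\[
\bigl(\rho(a),\,z^{\theta(a)}\bigr)\ \ (a\in V),\qquad
\bigl(r_iz^{\theta(b_{\gamma_i})},\,ww_i\bigr),\qquad
\bigl(r_j'z^{\theta(b_{\gamma_j'})},\,ww_j'\bigr),
\]
the two monomials have the same value. Let $B$ be the toric extension that Proposition~\ref{p:mono} provides for these pairs. We use the same letters for the images of the variables in $B^\sharp$.

For $a\in V$ there is a unit $\epsilon_a\in B^\sharp$ with $\rho(a)=\epsilon_az^{\theta(a)}$. Let $\tau=(\tau_\ell)_{\ell\in L}$ be free variables of value $0$, where $\Z^L$ is the grading group of $A$. The map
\[
M\to B^\sharp[\tau^{\pm1}],\qquad
(m,\gamma)\mapsto\Bigl(\prod_{a\in V}\epsilon_a^{m_a}\Bigr)z^{\theta(m,\gamma)}\,\tau^\gamma,
\]
is multiplicative and agrees with $\rho$ on $\N^V$. It therefore induces an $R$-algebra homomorphism $f:A\to B^\sharp[\tau^{\pm1}]$. This homomorphism respects the gradings by $\Z^L$ and preserves the values of homogeneous elements. In both rings the value of an element is the meet of the values of its components, so $f$ is a morphism.

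By the choice of $B$,
\[
f(x)=w\sum_i\delta_iw_i\tau^{\gamma_i}
\]
for some units $\delta_i\in B^\sharp$. Since the $\gamma_i$ are distinct, the sum has value $\bigwedge_i s_i=0$. In the same way, $f(y)$ is the product of $w$ and an element of value $0$. Put $A'=B[\tau]$, and compose $f$ with the morphism $B^\sharp[\tau^{\pm1}]\to(A')^\sharp$. Both $x$ and $y$ become associates of $w$.
\end{proof}

The new ring $A'$ is again toric over the original ring $R$. So the proposition can be applied repeatedly.

\begin{theorem}\label{t:ext}
Let $S$ be a countable B\'ezout monoid, and let $R$ be a countable Hermite ring valued in $S$. Then there is a morphism from $R$ to a countable model of $S$.
\end{theorem}

\begin{proof}
We construct toric extensions $A_0=R,A_1,A_2,\dots$ of $R$ and morphisms of $R$-algebras $A_n^\sharp\to A_{n+1}^\sharp$. A single step can achieve any one of the following.
\begin{itemize}
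\item[(a)] Given $s\in S$, provide an element of value $s$. For this, adjoin a free variable.
\item[(b)] Given $x,y\in A_n^\sharp$, provide $T$ with $v(x+Ty)=v(x)\wedge v(y)$. For this, adjoin a free variable of value $0$.
\item[(c)] Given $x,y\in A_n^\sharp$ of equal value, make them associates. For this, replace them by associates that come from $A_n$, and apply Proposition~\ref{p:absorb}.
\end{itemize}
All the rings are countable. We can thus order the steps so that (a) is performed for every $s$, and so that (b) and, where it applies, (c) are eventually performed for the images of every pair in every $A_n^\sharp$.

Let $R'$ be the direct limit. It is a countable valued ring in which $v$ is surjective and elements of equal value are associates. If $v(g)\le v(x)$ in $R'$, then $v(x)=v(gu)$ for some $u$, so $g$ divides $x$. The element $x+Ty$ from (b) therefore generates $xR'+yR'$. So $R'$ is a B\'ezout ring, and hence a model of $S$.
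\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $S$ as the union of a continuous chain $(S_\alpha)_{\alpha<\omega_1}$ of countable elementary submonoids. We construct a direct system of countable models $R_\alpha$ of $S_\alpha$, with morphisms as transition maps.

The given field is Hermite, and it is valued in $S_0$ by sending its non-zero elements to $0$. Theorem~\ref{t:ext} gives $R_0$. Given $R_\alpha$, we regard it as valued in $S_{\alpha+1}$. It is Hermite by Lemma~\ref{l:model}, so Theorem~\ref{t:ext} gives $R_\alpha\to R_{\alpha+1}$. At a limit ordinal, take the direct limit. Each condition in the definition of a model concerns finitely many elements at a time, so this limit is a model of the union of the preceding monoids.

For the same reason, the direct limit $R$ of the whole system is a model of $S$. By Lemma~\ref{l:model}, $\I(R)\cong S$.
\end{proof}

\section{From an \'etal\'e space to a B\'ezout monoid}\label{s:example}

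It remains to prove Theorem~\ref{t:domain}(ii). Let $C_k=\{0,1,\dots,k,\infty\}$, where sums larger than $k$ are $\infty$. This is the B\'ezout monoid $\I(K[t]/(t^{k+1}))$, for any field $K$.

\subsection{The \'etal\'e space}
Let $P$ and $Q$ be disjoint discrete spaces of cardinalities $\aleph_0$ and $\aleph_1$. Let $Y=(P\cup\{*\})\times(Q\cup\{*\})$ be the product of their one-point compactifications, which is a Boolean space. For $p\in P$ and $q\in Q$, the \emph{lines}
\[
\lambda_p=\{p\}\times(Q\cup\{*\}),\qquad \lambda_q=(P\cup\{*\})\times\{q\}
\]
are clopen. Define stalks by
\[
E_{(p,*)}=C_2,\qquad E_{(*,q)}=C_3,\qquad E_{(p,q)}=E_{(*,*)}=C_1 .
\]
Let $c_p$ and $c_q$ be the functions that are $1$ on $\lambda_p$ and on $\lambda_q$ respectively, and $0$ elsewhere. Define a function $a$ on $Y$ by
\[
a=2c_p\text{ on }\lambda_p,\qquad a=3c_q\text{ on }\lambda_q,\qquad a(*,*)=1 .
\]
This is consistent, since both formulas give $\infty$ at $(p,q)$.

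We extend each $\sigma\in E_y$ to a function $\tilde\sigma$ on a clopen neighbourhood $N_y$ of $y$. For $y=(p,q)$, take $N_y=\{y\}$. For $y=(p,*)$, $(*,q)$ and $(*,*)$, take $N_y=\lambda_p$, $\lambda_q$ and $Y$, and let $\tilde1$ be the restriction of $c_p$, $c_q$ and $a$, respectively. Put $\tilde n=n\cdot\tilde1$ and $\tilde\infty=\infty$. We have $3c_p=\infty$ on $\lambda_p$, $4c_q=\infty$ on $\lambda_q$, and $2a=\infty$. So in each case $\sigma\mapsto\tilde\sigma$ preserves $+$, $\wedge$ and $\vee$.

A \emph{section} over an open set is a function $s$ with $s(y)\in E_y$ that agrees with $\widetilde{s(y)}$ near each point $y$ of that set. Each $\tilde\sigma$ is a section, and two sections that agree at a point agree near it. Thus the sections define an \'etal\'e space over $Y$. Let $S$ be the set of global sections, with pointwise operations. It contains $a$ and all $c_p$ and $c_q$.

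\begin{lemma}
$S$ is a B\'ezout monoid with $\aleph_1$ elements.
\end{lemma}

\begin{proof}
Under the pointwise order, $S$ is a distributive lattice satisfying (B2). Let $s\le t$ pointwise. At each $y$, choose $\sigma$ with $s(y)+\sigma=t(y)$. Then $s+\tilde\sigma=t$ on a clopen neighbourhood of $y$. Finitely many of these neighbourhoods cover $Y$, and overriding the local solutions one after another gives $u\in S$ with $s+u=t$. This proves (B1). The two equations in (B3) are solvable in each stalk, so the same argument proves (B3). There are $\aleph_1$ restrictions of functions $\tilde\sigma$ to clopen sets, and each global section is patched from finitely many of them.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{t:domain}(ii)]
Suppose that $S\cong\I(D/\mathfrak j)$ for a B\'ezout domain $D$. Let $G$ be the lattice-ordered group of divisibility of $D$. We obtain a monoid homomorphism $\phi:G^+\to S$ that preserves meets and whose image contains $S\setminus\{\infty\}$.

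For $y\in Y$ and $f,f'\in G$, write $f\equiv_y f'$ if $\phi(|f-f'|)(y)=0$. By the triangle inequality, $\equiv_y$ is a group congruence. For fixed $f$ and $f'$, the set of $y$ with $f\equiv_yf'$ is open. We claim that, for $f,f'\in G^+$,
\begin{equation}\label{eq:finite}
\phi(f)(y)=\phi(f')(y)\ne\infty\quad\text{implies}\quad f\equiv_yf'.
\end{equation}
Indeed, write $f=d+n$ and $f'=d+n'$ with $d=f\wedge f'$. Then $\phi(d)$, $\phi(f)$ and $\phi(f')$ have the same finite value at $y$. So $\phi(n)$ and $\phi(n')$ are $0$ at $y$, and $|f-f'|=n+n'$.

Choose preimages $g,g_p,g_q\in G^+$ of $a,c_p,c_q$. By \eqref{eq:finite}, $g\equiv2g_p$ at $(p,*)$. For each $p$, the same congruence therefore holds at $(p,q)$ for all but finitely many $q$. Since $P$ is countable and $Q$ is not, there is a $q$ for which it holds for all $p$. For this $q$ we have $g\equiv3g_q$ at $(*,q)$, and hence at some point $y=(p,q)$.

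At this point, $2g_p\equiv_y3g_q$. Also $g_p\equiv_yg_q$ by \eqref{eq:finite}. It follows that $g_p\equiv_y0$, which contradicts $c_p(y)=1$.
\end{proof}

\section{Concluding remarks}\label{s:conc}

Theorem~\ref{t:domain} is a counterpart of Kaplansky's question whether every valuation ring is a quotient of a valuation domain. The known counterexamples to that question \cite{FS} cannot be detected by divisibility, because their monoids of principal ideals also occur for quotients of domains \cite{Sho}. By contrast, Theorem~\ref{t:main} represents the monoid of Section~\ref{s:example} by a B\'ezout ring whose divisibility alone prevents it from being a quotient of a B\'ezout domain. That example relies on nilpotent elements. We do not know whether there is one of size $\aleph_1$ without them.

Propositions~\ref{p:mono} and~\ref{p:absorb} hold for rings and monoids of any cardinality. The bound in the main theorem enters only through Theorem~\ref{t:ext}. Our argument gives no toric structure on a direct limit of toric extensions, so all requirements over a fixed base ring have to be met in $\omega$ steps. For larger monoids, what we have proved is the representation of an ultrapower in Corollary~\ref{c:fo}.

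\begin{thebibliography}{99}

\bibitem{AK} D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic $0$}, Invent. Math. 139 (2000), 241--273.

\bibitem{AKS} P. N. \'Anh, K. A. Kearnes and \'A. Szendrei, \emph{Divisibility theory of commutative rings and ideal distributivity}, arXiv:1901.06304.

\bibitem{AMV} P. N. \'Anh, L. M\'arki and P. V\'amos, \emph{Divisibility theory in commutative rings: Bezout monoids}, Trans. Amer. Math. Soc. 364 (2012), 3967--3992.

\bibitem{AS1} P. N. \'Anh and M. Siddoway, \emph{Divisibility theory of semi-hereditary rings}, Proc. Amer. Math. Soc. 138 (2010), 4231--4242.

\bibitem{AS2} P. N. \'Anh and M. Siddoway, \emph{Divisibility theory of arithmetical rings with one minimal prime ideal}, Comm. Algebra 44 (2016), 823--836.

\bibitem{BCGGK} A. Bauer, K. Cvetko-Vah, M. Gehrke, S. J. van Gool and G. Kudryavtseva, \emph{A non-commutative Priestley duality}, Topology Appl. 160 (2013), 1423--1438.

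\bibitem{Bos} B. Bosbach, \emph{Representable divisibility semigroups}, Proc. Edinburgh Math. Soc. 34 (1991), 45--64.

\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties II: intersection theory}, Adv. Stud. Pure Math. 6 (1985), 481--513.

\bibitem{Dob} H. Dobbertin, \emph{Refinement monoids, Vaught monoids, and Boolean algebras}, Math. Ann. 265 (1983), 473--487.

\bibitem{FS} L. Fuchs and L. Salce, \emph{Modules over Non-Noetherian Domains}, Math. Surveys Monogr. 84, Amer. Math. Soc., 2001.

\bibitem{GGM} M. Gehrke, S. J. van Gool and V. Marra, \emph{Sheaf representations of MV-algebras and lattice-ordered abelian groups via duality}, J. Algebra 417 (2014), 290--332.

\bibitem{Gow} R. A. Goward, Jr., \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. 357 (2005), 4805--4812.

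\bibitem{Mer} T. Merlier, \emph{Sur les demi-groupes r\'eticul\'es et les o-demi-groupes}, Semigroup Forum 2 (1971), 64--70.

\bibitem{Sho} T. S. Shores, \emph{On generalized valuation rings}, Michigan Math. J. 21 (1974), 405--409.

\end{thebibliography}

\end{document}
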